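\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Self-averaging and Mittag-Leffler laws in the L\'evy kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cold atoms kicked at L\'evy distributed intervals lose coherence slowly and spread subdiffusively in momentum. The existing theory relies on a random phase approximation and describes noise averages. Here the long-time laws are proved for every L\'evy exponent $0<\alpha<1$, every kick strength and every irrational $\hbar/2\pi$. A single kick sequence already produces a Gaussian momentum profile, with an energy asymptotically proportional to the number of kicks it contains. The mean energy therefore grows as $t^\alpha$, without the linear term proposed earlier, and its run-to-run fluctuations follow the Mittag-Leffler law. The averaged spatial coherence tends to a Mittag-Leffler function. The averaged momentum profile converges in total variation to an M-Wright density, whose central occupation decays as $t^{-\alpha/2}$ outside a set of times of density zero. One diffusion constant fixes all the prefactors, and it obeys explicit two-sided bounds that do not involve $\hbar$.
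\end{abstract}

\maketitle

Noise suppresses quantum interference, and in the usual situation it does so exponentially in time \cite{zurek}. The atom-optics kicked rotor (AOKR) makes this process visible. Periodic kicks lead to dynamical localization in momentum \cite{moore}, while spontaneous emission or amplitude noise restores the growth of energy \cite{noise}.

A slower loss of coherence was predicted by Schomerus and Lutz \cite{sl} for a periodically kicked rotor whose amplitude is perturbed at L\'evy distributed times. Within a random phase approximation they found a Mittag-Leffler decoherence factor, subdiffusion, a non-Gaussian profile and a late $t^{-\alpha/2}$ decay of the purity. Sarkar {\it et al.} \cite{sarkar} realized a different protocol, in which the kicks themselves are separated by L\'evy waiting times. They observed subdiffusion and a slow decay of the zero-momentum occupation. For $\alpha<1$ the same approximation led them to $\langle E\rangle\approx A_0t+A_1t^\alpha$, with fitted coefficients. Later work on this protocol treated $\alpha>1$ \cite{paul}.

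Rigorous results are scarcer. Guarneri proved unbounded energy growth for a randomly kicked rotor and estimated its mean rate \cite{guarneri}. Diffusion of the noise-averaged state is known for lattice particles in fluctuating potentials, by arguments that use a spectral gap \cite{schenker}. Integer waiting times leave no such gap in the AOKR, since infinitely many coherences are almost unaffected by both the kicks and the free flights.

In this work, the long-time behaviour of the model of Ref.~\cite{sarkar} is derived without a random phase approximation, both for single kick sequences and on average. The limit laws are those of the classical continuous-time random walk \cite{ctrw}, and the task is to show that the unitary dynamics obeys them. The proof adapts the martingale method of Kipnis and Varadhan and Varadhan's sector condition \cite{kv}, together with a weak mixing argument of Erschler and Ozawa \cite{eo}. The main new step is Lemma 1, which controls the resonant coherences at arbitrary kick strength.

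The dimensionless Hamiltonian of an atom on the line is
\begin{equation}
H=\frac{p^2}{2}+K\cos x\sum_{n\ge1}\delta(t-T_n),\qquad [x,p]=i\hbar,\qquad T_n=\tau_1+\dots+\tau_n ,
\end{equation}
where $\hbar$ is the scaled Planck constant. The waiting times $\tau_n\in\{1,2,\dots\}$ are independent, with law $w(\tau)=\alpha\Gamma(\tau)\Gamma(\alpha+1)/\Gamma(\tau+\alpha+1)$ and $0<\alpha<1$. Brackets $\langle\cdot\rangle$ denote their average, $t$ is an integer, and $N(t)$ is the number of kicks in $(0,t]$. Put
\begin{equation}
c_\alpha=\frac{\pi\alpha}{\sin\pi\alpha},\qquad n_t=\frac{t^\alpha}{c_\alpha},\qquad \phi(\zeta)=\langle\zeta^\tau\rangle,\qquad
I_\pm=\int_0^{2\pi}\frac{|1\pm\phi(e^{i\theta})|^2}{1-|\phi(e^{i\theta})|^2}\,\frac{d\theta}{2\pi}.
\end{equation}
By renewal theory \cite{feller}, $N(t)/n_t$ converges in law and in all moments to the Mittag-Leffler variable $X>0$. It satisfies $\langle X^k\rangle=k!/\Gamma(1+k\alpha)$ and $\langle e^{-\beta X}\rangle=E_\alpha(-\beta)$, where $E_\alpha$ is the Mittag-Leffler function.

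Let $\varrho(t)$ be the state produced by {\it one} kick sequence from an initial density matrix $\varrho$. Its energy is $E(t)=\frac12\Tr\varrho(t)p^2$. Its spatial coherence at separation $\hbar\epsilon$ is
\[
g(\epsilon,t)=\Tr\varrho(t)e^{i\epsilon p}=\int\varrho(x+\hbar\epsilon,x;t)\,dx .
\]
Part ({\it ii}) below concerns {\it regular} states, a class defined after Eq.~(\ref{trace}). It contains Gaussian wave packets and their finite-energy mixtures at fixed width, such as thermal clouds.

\medskip\noindent{\bf Theorem.} {\it Let $0<\alpha<1$, $K>0$, and let $\hbar/2\pi$ be irrational. There is a constant $D$, independent of the initial state, with
\begin{equation}
0<\frac{K^2}{4I_-}\le D\le\frac{K^2I_+}{4}<\infty ,\label{bounds}
\end{equation}
for which the following hold as $t\to\infty$. Write $\sigma_t=\sqrt{Dn_t}$.

(i) For every $\varrho$ and every real $\xi$,
\begin{equation}
g(\xi/\sigma_t,t)-e^{-\xi^2N(t)/n_t}\to0\ \text{ in probability},\qquad
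\langle g(\xi/\sigma_t,t)\rangle\to E_\alpha(-\xi^2).\label{coh}
\end{equation}
The distribution function of $p/\sqrt{2DN(t)}$ in the unaveraged state $\varrho(t)$ converges uniformly to the standard Gaussian one, in probability.

(ii) For regular $\varrho$, one has $\langle|E(t)-DN(t)|\rangle=o(t^\alpha)$. Hence
\begin{equation}
\langle E(t)\rangle\sim\frac{D\sin\pi\alpha}{\pi\alpha\,\Gamma(1+\alpha)}\,t^\alpha,\qquad
\frac{E(t)}{\langle E(t)\rangle}\to\Gamma(1+\alpha)X\ \text{ in law}.\label{energy}
\end{equation}

(iii) Let the cloud be an incoherent mixture of plane waves with a bounded, compactly supported momentum density $\varrho_0(p)$. Let $f(m,t)$ be the averaged probability that an atom has absorbed momentum $\hbar m$. Then
\begin{equation}
\sum_{m\in\ZZ}\Big|f(m,t)-\frac{\hbar}{2\sigma_t}M_{\alpha/2}\Big(\frac{\hbar|m|}{\sigma_t}\Big)\Big|\to0,\qquad
M_\nu(q)=\sum_{k\ge0}\frac{(-q)^k}{k!\,\Gamma(1-\nu-\nu k)} .\label{profile}
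\end{equation}
The ratio of $f(0,t)$ to $\hbar/[2\Gamma(1-\alpha/2)\sigma_t]\propto t^{-\alpha/2}$ has lower limit $1$, and it tends to $1$ outside a set of times of density zero.}
\medskip

Equation (\ref{energy}) shows that $A_0$ vanishes asymptotically and gives $A_1$ in terms of $D$, which is determined by Eq.~(\ref{gk}). The factor $E_\alpha(-\xi^2)$ has an algebraic tail in $\xi^2\propto\epsilon^2t^\alpha$. It measures coherence in position space, and is a different quantity from the quasi-energy survival factor of Refs.~\cite{sl,sarkar}. For a cloud narrower than $\hbar$, $f(m,t)$ is the population of the $m$th diffraction order.

The analysis begins with the waiting times. Below, $\lesssim$ and $\asymp$ hide constants that do not depend on time. The tail $\bar w(j)={\rm Prob}(\tau>j)$ equals $\alpha\int_0^1r^j(1-r)^{\alpha-1}dr\sim c_\alpha j^{-\alpha}/\Gamma(1-\alpha)$. Therefore
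\[
W(\zeta):=\sum_{j\ge0}\bar w(j)\zeta^j=\frac{1-\phi(\zeta)}{1-\zeta}=\alpha\int_0^1\frac{(1-r)^{\alpha-1}}{1-\zeta r}\,dr\sim c_\alpha(1-\zeta)^{\alpha-1}
\]
as $\zeta\to1$ in the closed unit disk. There $|\arg(1-\zeta)^\alpha|\le\pi\alpha/2<\pi/2$, and $|\phi(\zeta)|<1$ for $\zeta\neq1$. It follows that
\begin{equation}
|1-\phi(\zeta)|\asymp1-|\phi(\zeta)|^2\asymp|1-\zeta|^\alpha\qquad(|\zeta|\le1).\label{phi}
\end{equation}
In particular $I_\pm<\infty$.

We work in the Heisenberg picture. Let $\cA$ be the algebra of bounded operators that commute with the translations $x\to x+2\pi$ and $p\to p+2\pi$. An element $a$ has matrix entries $a(p',p)$ with $p'-p\in\hbar\ZZ$, periodic under a common shift of $p'$ and $p$ by $2\pi$. The formulas
\begin{equation}
\tr a=\int_0^{2\pi}a(p,p)\,\frac{dp}{2\pi},\qquad (b,a)=\tr b^\dagger a,\qquad \|a\|^2=(a,a)\label{trace}
\end{equation}
define a finite normal trace and, by completion, a Hilbert space $\cH$. The operator norm is written $\|a\|_\infty$. Every density matrix satisfies $\Tr\varrho a=\tr ha$ on $\cA$ for some $h\ge0$ with $\tr h=1$ \cite{takesaki}. We call $\varrho$ regular if it has finite energy and $h$ is bounded. For a wave packet $\psi(p)$, the Cauchy--Schwarz inequality gives $\|h\|_\infty\le2\pi\sup_p\sum_k|\psi(p+\hbar k)|\cdot\sup_p\sum_k|\psi(p+2\pi k)|$. This covers the examples named above.

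Put $\kappa=K/\hbar$. A kick and a free step act on $\cH$ by the unitary maps
\[
\cQ a=e^{i\kappa\cos x}a\,e^{-i\kappa\cos x},\qquad \cF a=e^{ip^2/2\hbar}a\,e^{-ip^2/2\hbar}.
\]
The second multiplies each entry by $e^{i\theta}$, with $\theta=(p'^2-p^2)/2\hbar$. The first is $\cQ=e^{i\kappa s}$, where $sa=[\cos x,a]$. We can write $s=\cos x_1-\cos x_2$, where the commuting unitaries $e^{ix_1}$ and $e^{ix_2}$ are left and right multiplication by $e^{ix}$. They shift $p'$ and $p$ by one step, so the entries form copies of the square lattice, on which $s$ hops between nearest neighbours.

With $\gamma_\tau=\cF^\tau\cQ$ and $\Gamma_i=\gamma_{\tau_1}\cdots\gamma_{\tau_i}$, the momentum after the $i$th kick is
\begin{equation}
p_i=p+\sum_{j=1}^i\Gamma_jv,\qquad v=K\sin x,\qquad \cQ v=v .
\end{equation}
The averaged step is $P=\langle\gamma_\tau\rangle=\Phi\cQ$, where $\Phi$ multiplies entries by $\phi(e^{i\theta})$. The relevant seminorm is
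\[
\|a\|_*^2=\|\omega^{1/2}a\|^2+\|(\cQ-1)a\|^2,\qquad \omega=|1-e^{i\theta}|^\alpha .
\]

\medskip\noindent{\bf Lemma 1.} {\it One has $\|sa\|\lesssim\|a\|_*$ and $|(b,(\cQ-1)a)|\lesssim\|b\|_*\|a\|_*$. The same bounds hold for Hilbert--Schmidt operators on a single momentum ladder $p+\hbar\ZZ$, uniformly in $p$.}
\medskip

The proof is the same in both cases. Let $R$ be the set of resonant entries, at which $\theta$ is within $\eta$ of $2\pi\ZZ$, and let $a_R=1_Ra$. For fixed $\eta$ we have $\|a-a_R\|\lesssim\|a\|_*$, and hence $\|a_R\|_*\lesssim\|a\|_*$.

The set $R$ is sparse. Along a line of fixed $p$, the phase is $\theta_k=\theta_0+kp'+\hbar k^2/2$. If three points $0<k<l\le L$ were resonant, then
\[
l(\theta_k-\theta_0)-k(\theta_l-\theta_0)=\hbar\,kl(k-l)/2
\]
would be within $4L\eta$ of $2\pi\ZZ$. Since $kl(k-l)/2$ is a nonzero integer bounded by $L^3$, irrationality excludes this for small $\eta$. Thus, given $L$, we can choose $\eta$ so that every such segment of length $L$ contains at most two points of $R$.

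Besides $s=0$, the function $e^{i\kappa s}-1$ vanishes at finitely many points $s_j\in[-2,2]$. If there are none, the first bound is immediate. Otherwise take a smooth bump $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $\ell$ put $\chi_\ell(s)=\sum_j\chi(\ell(s-s_j))$. Then $s^2(1-\chi_\ell)\le C_\ell|e^{i\kappa s}-1|^2$, so $d=sa_R$ satisfies
\begin{equation}
\|d\|^2\le C_\ell\|(\cQ-1)a_R\|^2+(d,\chi_\ell(s)d).\label{absorb}
\end{equation}
The Fourier coefficients of $\chi_\ell(\cos x_1-\cos x_2)$ at lattice distance $r$ obey
\begin{equation}
|\hat\chi_\ell|\le C\min\{\ell^{-3/4}(1+r)^{-1/2},\,(\ell/r)^{12}\}.\label{fourier}
\end{equation}
The second bound is integration by parts. For the first, suppose that $|s_j|<2$. The nearby level curves are smooth and closed, and their curvature is proportional to $s(1+\cos x_1\cos x_2)\neq0$. Smooth measures on them have Fourier transforms $O((1+r)^{-1/2})$, uniformly in the level \cite{stein}. Integration over the levels adds a factor $\ell^{-1}$. If $|s_j|=2$, the bump has area $O(\ell^{-1})$ and gradient $O(\ell^{1/2})$. Its coefficients are then $O(\min\{\ell^{-1},\ell^{-1/2}/r\})$, which also suffices.

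Now $d$ is supported on the nearest neighbours of $R$. Choose $\eta$ as above with $L=3\ell^{5/4}$. This support then has at most $C(1+r)$ points within distance $r\le\ell^{5/4}$ of any entry. Schur's test and Eq.~(\ref{fourier}) give
\[
(d,\chi_\ell d)\le C(\ell^{-3/4}\ell^{5/8}+\ell^{12}\ell^{-25/2})\|d\|^2\le\tfrac12\|d\|^2
\]
for a large fixed $\ell$. Equation (\ref{absorb}) yields $\|sa_R\|\lesssim\|a\|_*$, which proves the first bound.

For the second bound, the terms containing $a-a_R$ or $b-b_R$ follow from the Cauchy--Schwarz inequality. Since $|e^{i\kappa s}-1-i\kappa s|\le\kappa^2s^2/2$, the first bound leaves only the term $(b_R,Ta_R)$, with $T=1_Rs1_R$.

Two entries that differ by $p'\to p'+\hbar$ can both be resonant only if $p'+\hbar/2$ is within $2\eta$ of $2\pi\ZZ$. For small $\eta$ this cannot hold at two consecutive values of $p'$, and the same is true of $p$. Each connected cluster of $R$ therefore lies in a $2\times2$ block. On such clusters the eigenvalues of $T$ belong to $\{0,\pm\frac12,\pm\frac1{\sqrt2},\pm1\}$. Consequently
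\[
|(b_R,Ta_R)|\le2\|Tb_R\|\,\|Ta_R\|\le2\|sb_R\|\,\|sa_R\|\lesssim\|b\|_*\|a\|_* ,
\]
and Lemma 1 is proved.

We next replace the momentum by a martingale. The form $\cE(a)={\rm Re}(a,(1-P)a)$ satisfies
\[
2\cE(a)=\langle\|\gamma_\tau a-a\|^2\rangle=\|Pa-a\|^2+(\cQ a,(1-|\Phi|^2)\cQ a).
\]
By Eq.~(\ref{phi}), it controls $\omega^{1/2}\cQ a$. It then controls $(\cQ-1)a=(1-\Phi)\cQ a+(P-1)a$ and $\omega^{1/2}a$. Applying Eq.~(\ref{phi}) and Lemma 1 to $1-P=(1-\Phi)+(1-\cQ)-(1-\Phi)(1-\cQ)$, we obtain
\begin{equation}
\cE(a)\asymp\|a\|_*^2,\qquad |(b,(1-P)a)|\lesssim\|b\|_*\|a\|_*,\qquad |(b,Pv)|\lesssim\|b\|_* .\label{sector}
\end{equation}
The last bound holds because $v$ has constant entries on $p'=p\pm\hbar$, where $\theta=\pm p+\hbar/2$, and $1/\omega$ is integrable for $\alpha<1$.

By the Lax--Milgram theorem, $(1-P)u=Pv$ has a weak solution in the completion under $\|\cdot\|_*$. For $\lambda>0$ let $u_\lambda=(\lambda+1-P)^{-1}Pv$. This is self-adjoint, with $\|u_\lambda\|_\infty\le K/\lambda$. For any $a\in\cH$, the difference $e=u_\lambda-a$ obeys
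\[
\lambda\|e\|^2+\cE(e)={\rm Re}\,[(e,(1-P)(u-a))-\lambda(e,a)].
\]
Hence $\lambda\|e\|^2+\|e\|_*^2\lesssim\|u-a\|_*^2+\lambda\|a\|^2$. Letting $\lambda\to0$ and then $a\to u$ shows that
\begin{equation}
\lambda\|u_\lambda\|^2\to0,\qquad\|u_\lambda-u\|_*\to0 .\label{conv}
\end{equation}

Define $\delta^\lambda_\tau=(\gamma_\tau-P)(v+u_\lambda)$, which has zero mean and zero trace. Since $\langle\|\delta^\lambda_\tau-\delta^{\lambda'}_\tau\|^2\rangle\le2\cE(u_\lambda-u_{\lambda'})$, it converges in mean square to some $\delta_\tau$. We set
\[
2D=\langle\|\delta_\tau\|^2\rangle,\qquad S_i^\lambda=\sum_{j\le i}\Gamma_{j-1}\delta^\lambda_{\tau_j},\qquad S_i=\sum_{j\le i}\Gamma_{j-1}\delta_{\tau_j}.
\]
Both sums are $\cH$-valued martingales. The identity $\gamma_\tau v=\delta^\lambda_\tau-\gamma_\tau u_\lambda+(1+\lambda)u_\lambda$ telescopes, and each $\Gamma_j$ is an isometry. With $\lambda=1/n$, for every kick sequence,
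\begin{equation}
\|p_i-p-S_i^{1/n}\|\le(2+i/n)\|u_{1/n}\|=(2+i/n)\,o(\sqrt n).\label{mart}
\end{equation}

To evaluate $D$, put $a_\lambda=\cQ(v+u_\lambda)$, so that $\Phi a_\lambda=(1+\lambda)u_\lambda$. Then
\[
\langle\|\delta^\lambda_\tau\|^2\rangle=(a_\lambda,(1-|\Phi|^2)a_\lambda)=\|v+u_\lambda\|^2-(1+\lambda)^2\|u_\lambda\|^2 .
\]
Equation (\ref{conv}) and $\|v\|^2=K^2/2$ give the Green--Kubo formula
\begin{equation}
D=\frac{K^2}{4}+\lim_{\lambda\to0}\sum_{j\ge1}\frac{(v,P^jv)}{(1+\lambda)^j}.\label{gk}
\end{equation}
Because $\cQ v=v$, we also have $(v,(1-\Phi)a_\lambda)\to\|v\|^2$ and $(v,(1+\Phi)a_\lambda)\to2D$. The Cauchy--Schwarz inequality with weight $1-|\Phi|^2$ turns these into $\|v\|^4\le2DI_-\|v\|^2$ and $(2D)^2\le2DI_+\|v\|^2$. This is Eq.~(\ref{bounds}).

Self-averaging comes from a mixing property. Fix $L$, let $n\to\infty$, and consider $B_i\in\cH$ for $i\le Ln$, depending on $n$ and on $\tau_1,\dots,\tau_i$. Call this sequence {\it slow} if $\langle\|B_i\|^2\rangle$ is bounded and $\langle\|B_{i+1}-B_i\|^2\rangle\to0$, uniformly in $i$.

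\medskip\noindent{\bf Lemma 2.} {\it A slow sequence satisfies
\begin{equation}
\sum_{j\le Ln}\langle|\tr(B_{j-1}\Gamma_{j-1}\delta_{\tau_j})|^2\rangle=o(n).\label{mix1}
\end{equation}
If the norms $\|B_i\|_\infty$ are also uniformly bounded, then}
\begin{equation}
\Big\langle\max_{i\le Ln}\Big|\sum_{j\le i}\big[\tr(B_{j-1}\Gamma_{j-1}\delta_{\tau_j}^2)-2D\tr B_{j-1}\big]\Big|\Big\rangle=o(n).\label{mix2}
\end{equation}

To prove this, note first that no nonzero finite-dimensional space of traceless elements is invariant under both $\cF$ and $\cQ$. Such a space is spanned by eigenvectors of $\cF$. These are functions $a=\sum_{l\ne0}a_le^{ilp}$, because off the diagonal $\theta$ is a nonconstant linear function of $p$. The diagonal part of $\cQ a$ is $\sum_la_lJ_0(2\kappa\sin(\hbar l/2))e^{ilp}$, and each Bessel factor has modulus less than one. So $\cQ a$ is not diagonal unless $a=0$.

For traceless $a$, let $\Lambda_m$ be the operator $m^{-1}\sum_{j<m}\langle(\Gamma_ja,\cdot\,)\Gamma_ja\rangle$ on $\cH$. Apply the mean ergodic theorem to the contraction $\Lambda\mapsto\langle\gamma_\tau\Lambda\gamma_\tau^{-1}\rangle$ of the Hilbert--Schmidt operators. It shows that $\Lambda_m$ converges to a fixed point. By strict convexity, the limit commutes with every $\gamma_\tau$, and hence with $\cF=\gamma_2\gamma_1^{-1}$ and $\cQ$. Its nonzero eigenvalues would have finite-dimensional invariant eigenspaces, so the limit is zero.

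Conditioning on the first $i$ waiting times now gives
\[
\frac1m\sum_{j<m}\langle|\tr(B_i\Gamma_{i+j}a)|^2\rangle\le\|\Lambda_m\|\,\langle\|B_i\|^2\rangle .
\]
Slowness allows $B_i$ to be replaced by $B_{i+j}$. Sum over blocks, and let $n\to\infty$ and then $m\to\infty$. For every $a\in\cH$ this yields
\begin{equation}
\sum_{i\le Ln}\langle|\tr(B_i\Gamma_ia)-\tr B_i\,\tr a|^2\rangle=o(n).\label{mix0}
\end{equation}
Taking $a=\delta_\tau$ and summing with weights $w(\tau)$ proves Eq.~(\ref{mix1}), by dominated convergence. For Eq.~(\ref{mix2}), replace $\delta_\tau$ by the bounded $\delta^\lambda_\tau$, at an arbitrarily small cost per term, and use Eq.~(\ref{mix0}) with $a=(\delta^\lambda_\tau)^2$. What remains is $\sum_j(\|\delta^\lambda_{\tau_j}\|^2-\langle\|\delta^\lambda_\tau\|^2\rangle)\tr B_{j-1}$. This martingale has bounded increments, so its maximum is $O(\sqrt n)$ in mean. Lemma 2 follows.

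We can now treat a single kick sequence. The increments of the momentum do not commute, so the ordinary martingale central limit theorem does not apply. Instead we study the unitary $Z_i(\epsilon)=e^{i\epsilon p_i}e^{-i\epsilon p}\in\cA$. The claim is that, for $\epsilon=\xi/\sqrt{Dn}$ and every $b$ with $\tr|b|<\infty$,
\begin{equation}
\Big\langle\max_{i\le Ln}\big|\tr(bZ_i(\epsilon))-e^{-\xi^2i/n}\tr b\big|\Big\rangle\to0 .\label{clt}
\end{equation}
By density we may take $b$ bounded.

Choose $\lambda=n^{-1/4}$, and put $\tilde p_i=p+S_i^\lambda$ and $\tilde Z_i=e^{i\epsilon\tilde p_i}e^{-i\epsilon p}$. The increments $\Delta_i=\tilde p_i-\tilde p_{i-1}$ have operator norm $O(n^{1/4})$. Equation (\ref{mart}) and Doob's inequality give $\langle\max_i\|\tilde p_i-p_i\|^2\rangle=o(n)$. Since momentum shifts and position shifts preserve the trace, Duhamel's formula gives
\begin{equation}
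\|e^{ir(p+a)}e^{-ir(p+a')}-1\|\le|r|\,\|a-a'\|\label{duh}
\end{equation}
for self-adjoint $a,a'\in\cA$. Hence $Z_i$ may be replaced by $\tilde Z_i$, and the sequence $B_i=\tilde Z_ib$ is slow.

Write $\Delta_i(r)=e^{ir\tilde p_{i-1}}\Delta_ie^{-ir\tilde p_{i-1}}$. Uniformly in $i\le Ln$ and $|r|\le|\epsilon|$,
\begin{equation}
\langle\|\Delta_i(r)-\Delta_i\|^2\rangle\to0 .\label{comm}
\end{equation}
Indeed, up to an arbitrarily small mean square error we may replace $\Delta_i$ by $\Gamma_{i-1}\delta^{\lambda_0}_{\tau_i}$ with $\lambda_0$ fixed. This operator is uniformly bounded, so Eq.~(\ref{duh}) lets us replace $\tilde p_{i-1}$ by $p_{i-1}$. The conjugate then equals $\Gamma_{i-1}(e^{irp}\delta^{\lambda_0}_{\tau_i}e^{-irp})$, and translations are strongly continuous on $\cH$.

The Dyson expansion for one step is
\[
\tilde Z_i=\Big[1+i\int_0^\epsilon\Delta_i(r)\,dr-\int_0^\epsilon dr\int_0^rdr'\,\Delta_i(r')\Delta_i(r)+\mathcal R_i\Big]\tilde Z_{i-1},
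\]
with $\langle\tr|\mathcal R_i|\rangle\lesssim|\epsilon|^3n^{1/4}=o(1/n)$. Multiply by $b$, take the trace and sum over the steps. The first-order terms form a martingale. By Eqs.~(\ref{comm}) and (\ref{mix1}), its total variance is $\epsilon^2o(n)=o(1)$. The second-order terms are evaluated by Eqs.~(\ref{comm}) and (\ref{mix2}). For $Y_i=\tr b\tilde Z_i$ we obtain
\[
Y_i=\tr b-\frac{\xi^2}{n}\sum_{j<i}Y_j+o(1),
\]
where the maximum of the error over $i\le Ln$ tends to zero in mean. Gronwall's inequality proves Eq.~(\ref{clt}).

Free flight conserves $p$, so $g(\epsilon,t)=\Tr[\varrho Z_{N(t)}(\epsilon)e^{i\epsilon p}]$. As $\epsilon\to0$, $e^{i\epsilon p}\varrho\to\varrho$ in trace norm. Use Eq.~(\ref{clt}) with $b=h$ and $n=n_t$. The bound is uniform in $i\le Ln$ and $N(t)/n_t$ is tight, so we may set $i=N(t)$. This proves the first limit in Eq.~(\ref{coh}), and the second follows by averaging. The statement about distribution functions follows from L\'evy's continuity theorem, since $N(t)/n_t\to X>0$ in law. Part ({\it i}) is proved.

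For the energy, let $h$ be bounded. The increment of $\tr hS_i^2$ is
\[
\tr[(hS_{i-1}+S_{i-1}h)\Gamma_{i-1}\delta_{\tau_i}]+\tr[h\,\Gamma_{i-1}\delta_{\tau_i}^2].
\]
The sequence $(hS_i+S_ih)/\sqrt n$ is slow. By Eq.~(\ref{mix1}), the first terms sum to a martingale of variance $o(n^2)$. Equation (\ref{mix2}) with $B_i=h$ handles the second terms. Thus $\max_{i\le Ln}|\tr hS_i^2-2Di|=o(n)$ in probability.

Take $n=n_t$ and the stopping time $\nu=N(t)+1$. Then $(\tr hS_\nu^2-2D\nu)/n\to0$ in probability. For $h=1$, optional stopping gives $\langle\|S_\nu\|^2\rangle=2D\langle\nu\rangle$. Since $\nu/n$ is uniformly integrable, Scheff\'e's argument upgrades the convergence for $h=1$ to convergence in mean. The inequality $\tr hS_\nu^2\le\|h\|_\infty\|S_\nu\|^2$ then does the same for general $h$.

Equation (\ref{mart}), optional stopping and $\langle\nu^2\rangle=O(n^2)$ give $\langle\|p_{N(t)}-p-S_\nu\|^2\rangle=o(n)$. As the initial energy is finite, $\sqrt{2E(t)}$ differs from $(\tr hS_\nu^2)^{1/2}$ by $o(\sqrt n)$ in mean square. Hence $\langle|E(t)-DN(t)|\rangle=o(n_t)$, which proves part ({\it ii}).

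The occupations of individual momentum states need a finer estimate than weak convergence. Start from the plane wave $p$, and let $\rho_i$ be the projector onto the state after $i$ kicks. For $0<z<1$, consider the matrix $y=\sum_{i\ge0}\langle z^{T_i}\rho_i\rangle$ on the ladder $p+\hbar\ZZ$, with $T_0=0$. It satisfies $\cQ(y-\rho_0)=\Phi_zy$, where $\Phi_z$ multiplies entries by $\phi(ze^{-i\theta})$. Taking Hilbert--Schmidt norms gives
\[
(y,(1-|\Phi_z|^2)y)=2y_{00}-1,\qquad y_{00}\ge1 .
\]
We have $|1-ze^{-i\theta}|\ge\max\{1-z,\frac12|1-e^{i\theta}|\}$ and $(\cQ-1)y=(\Phi_z-1)y+\cQ\rho_0$. Equation (\ref{phi}) and Lemma 1 therefore imply
\begin{equation}
(1-z)^\alpha\|y\|^2+\|\omega^{1/2}y\|^2+\|sy\|^2\lesssim y_{00}.\label{green}
\end{equation}

Put $\tilde y_m=y_{mm}-y_{m+1,m-1}$. The $(m+1,m)$ entry of $sy$ is $(\tilde y_m-\tilde y_{m+1})/2$, so Eq.~(\ref{green}) bounds the discrete gradient of $\tilde y$. The entry $(m+1,m-1)$ has phase $\theta=2(p+\hbar m)$. With $\Omega_m=|1-e^{2i(p+\hbar m)}|^{-\alpha/2}$, we find
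\[
|y_{mm}-\tilde y_m|\lesssim\Omega_m\sqrt{y_{00}},\qquad
|\tilde y_m-\tilde y_{m'}|^2\lesssim|m-m'|\,y_{00},\qquad
|\tilde y_0|^2\le2\|\tilde y\|\,\|\nabla\tilde y\|\lesssim(1-z)^{-\alpha/2}y_{00}.
\]
The first and third bounds give $y_{00}\lesssim(1-z)^{-\alpha/2}+\Omega_0^2$. For $\alpha<1$, $\Omega_m^2$ is integrable against $\varrho_0$, uniformly in $m$. Therefore $G(m,z)=\int\varrho_0(p)y_{mm}\,dp$ obeys
\begin{equation}
G(0,z)\lesssim(1-z)^{-\alpha/2},\qquad|G(m,z)-G(m',z)|\lesssim|m-m'|^{1/2}(1-z)^{-\alpha/4}.\label{holder}
\end{equation}

With $h(p)=2\pi\sum_k\varrho_0(p+2\pi k)$, the Fourier series of $G$ is
\[
\sum_mG(m,z)e^{i\epsilon\hbar m}=\sum_{i\ge0}\langle z^{T_i}\tr hZ_i(\epsilon)\rangle .
\]
Take $z=e^{-\beta/t}$ and $\epsilon=\xi/\sigma_t$, so that $1-\phi(z)\sim\beta^\alpha/n_t$. Use Eq.~(\ref{clt}) for the terms with $i\le Ln_t$, and bound the others by $\phi(z)^i$. The series divided by $n_t$ then tends to $1/(\beta^\alpha+\xi^2)$. Equation (\ref{holder}) supplies the equicontinuity that makes this weak convergence pointwise:
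\begin{equation}
\frac{\sigma_t}{\hbar n_t}G(m,e^{-\beta/t})\to\tfrac12\beta^{-\alpha/2}e^{-|q|\beta^{\alpha/2}}\qquad\text{whenever }\hbar m/\sigma_t\to q .\label{local}
\end{equation}

To return to real time, write $G(m,z)=\sum_jG_j(m)z^j$. Here $G_j(m)\ge0$ is the probability that $j$ is one of the times $T_i$ and that the absorbed momentum is then $\hbar m$. Decomposing at the last kick gives
\[
f(m,t)=\sum_{j\le t}G_j(m)\,\bar w(t-j).
\]
Place masses $\sigma_tG_j(m)/\hbar n_t$ at the points $j/t$. By the continuity theorem for Laplace transforms \cite{feller}, these measures converge to the measure $\mu_q$ whose transform is the right side of Eq.~(\ref{local}). It has a continuous density on $(0,\infty)$. Discarding the nonnegative terms with $j/t$ near $1$, we get
\begin{equation}
\liminf\frac{\sigma_t}{\hbar}f(m,t)\ge\int_0^1\frac{(1-r)^{-\alpha}}{\Gamma(1-\alpha)}\,\mu_q(dr)=\tfrac12M_{\alpha/2}(|q|).\label{liminf}
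\end{equation}
The equality uses the Laplace pair $t^{-\nu}M_\nu(qt^{-\nu})\leftrightarrow\beta^{\nu-1}e^{-q\beta^\nu}$ for $q\ge0$ \cite{mainardi}. The right side of Eq.~(\ref{liminf}) is a probability density and $\sum_mf(m,t)=1$. Scheff\'e's argument therefore proves Eq.~(\ref{profile}).

The last step follows the pattern of Garsia and Lamperti for renewal sequences \cite{gl}. Let $\vartheta_t$ be the ratio in part ({\it iii}). Equation (\ref{liminf}) at $m=0$ gives $\liminf\vartheta_t\ge1$. On the other hand, $\sum_tz^tf(0,t)=W(z)G(0,z)$. Equation (\ref{local}) and Karamata's theorem \cite{feller} then give $\sum_{j\le t}j^{-\alpha/2}(\vartheta_j-1)=o(t^{1-\alpha/2})$. Together these imply $t^{-1}\sum_{j\le t}|\vartheta_j-1|\to0$, so $\vartheta_t\to1$ outside a set of density zero. This completes the proof of the Theorem.

The same estimates bear on the purity of the noise-averaged state on a ladder, averaged over $\varrho_0$. At time $t$ it is at least $\sum_mf(m,t)^2\gtrsim t^{-\alpha/2}$, so it cannot decay exponentially. If the readout time is also random, with weights $(1-z)z^t$, the state is $(1-z)W(ze^{-i\theta})y$. By Eq.~(\ref{phi}) and the identity for $2y_{00}-1$, its purity is $\lesssim(1-z)^\alpha y_{00}$. Equations (\ref{holder}) and (\ref{local}) then show that the averaged purity is $\asymp(1-z)^{\alpha/2}$. A matching upper bound at a sharp readout time is not proved here.

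These results suggest tests that need no fitted exponent. The limit law in Eq.~(\ref{energy}) has relative standard deviation $[2\Gamma(1+\alpha)^2/\Gamma(1+2\alpha)-1]^{1/2}$. This is about $0.76$ at $\alpha=1/2$ and $0.52$ at $\alpha=3/4$, so the scatter between runs persists at long times. It is a quantum counterpart of weak ergodicity breaking in classical subdiffusion \cite{ctrw}, and it disappears if each run is divided by its own kick count. Likewise, each run has a Gaussian envelope, while the average over many runs develops a cusp at $p=0$. The Theorem gives no rate of convergence, so it does not say how close the few tens of periods in Ref.~\cite{sarkar} are to this regime. It does not cover rational $\hbar/2\pi$ or $\alpha\ge1$.

In summary, the L\'evy kicked rotor with $0<\alpha<1$ and irrational $\hbar/2\pi$ diffuses normally in the number of kicks, at every kick strength and without any average over the noise. The anomalous dependence on time comes entirely from the renewal clock. This fixes the Mittag-Leffler form of the spatial coherence, the $t^\alpha$ growth of the energy and its fluctuations, the M-Wright profile and the $t^{-\alpha/2}$ decay of the central occupation, all in terms of the single constant $D$.

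\end{document}
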